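\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[round]{natbib}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\ts}{\theta^{*}}
\newcommand{\est}[1]{\hat{\theta}^{(#1)}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}

\title{Learning sparse binary generalized linear models via iterative hard thresholding: a short proof by monotonicity}
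\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generalized linear models (GLMs) with binary outcomes, such as logistic and probit regression, are a standard description of data with noisy labels. \citet{MM25} proved that, under Gaussian covariates, binary iterative hard thresholding (BIHT) estimates a $k$-sparse unit parameter in such a model without knowing the link function, with error at most $2^{2^{-t}}\eps^{1-2^{-t}}$ after $t$ iterations. We give a self-contained proof of their theorem in about three pages. The main obstacle is that the BIHT step is discontinuous, so earlier analyses extend a bound from a net to nearby points by controlling sign changes. We use instead that the step is a negative subgradient of a convex function. Monotonicity of subgradients performs the extension deterministically, in a few lines. What remains is one Chernoff bound, summed along a chain of nets. The proof also drops one of the two assumptions on the link function, and replaces the term $k\log(1/\eps)$ in the sample complexity by a single $\log\log(1/\eps)$.
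\end{abstract}

\section{Introduction}

\subsection{Generalized Linear Models}

In a generalized linear model \citep{NW72}, the conditional mean of a response $y$ depends on a covariate $x\in\R^d$ only through $\ip{x}{\ts}$, where $\ts$ is an unknown parameter. When $y\in\{-1,1\}$, the model is specified by a function $p:\R\to[0,1]$ with $P(y=1\mid x)=p(\ip{x}{\ts})$. We consider the estimation of a $k$-sparse unit vector $\ts$ from $n$ independent samples with standard Gaussian covariates, when $p$ is unknown.

Thresholding the average of the vectors $y_ix_i$ achieves error $\eps$ with a sample size proportional to $\eps^{-2}$ \citep{PVY17}. When the labels are nearly noiseless, the optimal dependence improves to $\eps^{-1}$. For logistic regression, \citet{HM24} describe the transition between the two rates.

\subsection{1-Bit Compressed Sensing and Binary Iterative Hard Thresholding}

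The noiseless model $y=\sign\ip{x}{\ts}$ is known as 1-bit compressed sensing \citep{BB08}. For this problem, \citet{JLBB13} introduced BIHT, which alternates hard thresholding with a subgradient step on the convex loss
\begin{equation}\label{eq:loss}
  \mathcal{J}(w)=\sum_{i=1}^n\max\{0,-y_i\ip{x_i}{w}\}.
\end{equation}
Algorithm~\ref{alg} is its normalized version. In the noiseless model it was analyzed by \citet{FJPY22}, and with a near-optimal sample size by \citet{MM24a}. \citet{MM25} then showed that the same algorithm learns binary GLMs, and that it is optimal for logistic regression at every noise level, up to logarithmic factors. That result is the subject of this paper.

\begin{algorithm}
\DontPrintSemicolon
\caption{Normalized binary iterative hard thresholding\label{alg}}
\KwIn{samples $(x_1,y_1),\dots,(x_n,y_n)$, sparsity $k$, and a $k$-sparse unit vector $\est{0}$}
\For{$t=0,1,2,\dots$}{
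  $z\gets\est{t}+\frac{\sqrt{2\pi}}{n}\sum_{i=1}^n\frac12\big(y_i-\sign\ip{x_i}{\est{t}}\big)x_i$\;
  $\est{t+1}\gets T_k(z)/\|T_k(z)\|$, where $T_k$ keeps $k$ entries of largest magnitude\;
}
\end{algorithm}

\subsection{Main Contributions}

We give a short proof of the main theorem of \citet{MM25}. It uses no binary embedding theorem, no count of sign patterns and no VC theory. Its only outside ingredients are the volume bound for nets and elementary properties of Gaussian vectors.

The statement we obtain is somewhat stronger than the original. Let $\alpha$ and $\gamma$ be the noise and slope of the model (Definition~\ref{def:ag}), and let $\rho$ be the failure probability. For every nondecreasing $p$ with $\gamma>0$, we prove the same bound on every iterate with
\[
  n=O\left(\frac{\max\{\alpha,\eps\}}{\gamma^2\eps^2}\left(k\log\frac{ed}{k}+\log\log_2\frac{8}{\eps}+\log\frac1\rho\right)\right)
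\]
samples, where the hidden constant is absolute.

\paragraph{Organization.}
Section~\ref{sec:tech} explains the idea and Section~\ref{sec:not} fixes notation. The main theorem is stated in Section~\ref{sec:main}, and the invertibility condition behind it in Section~\ref{sec:raic}. Appendix~\ref{app:prior} discusses earlier work. Appendices~\ref{app:main}--\ref{app:conc} contain all of the proofs.

\section{Overview of Techniques}\label{sec:tech}

Starting from a unit vector $u$, the subgradient step of BIHT lands at $\lambda\ts+\Delta(u)$, where $\lambda=\sqrt{\pi/2}\,\gamma$ and $\Delta(u)$ is a centered random vector. Normalization removes the factor $\lambda$, so the task is to bound $\Delta(u)$. The iterates depend on the data, and hence the bound must be uniform in $u$.

For a fixed $u$, only the samples with $y_i\ne\sign\ip{x_i}{u}$ contribute to the step. Their expected fraction is at most $\alpha+\|u-\ts\|$, and a Chernoff bound gives a deviation proportional to the square root of this fraction. A union bound then covers a finite net. The difficulty is to leave the net, since $\Delta$ jumps whenever $u$ crosses one of the $n$ hyperplanes $x_i^\perp$.

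We do not try to show that $\Delta(u)$ is close to its value at a net point. We show only that it is not much larger than its value at a suitably chosen one. Move from $u$ by a distance $2\tau$ in the direction of $-\Delta(u)$, and round to a point $w$ of a $\tau$-net. The vector $u-w$ still points roughly along $\Delta(u)$. Monotonicity of the subgradient of $\mathcal J$ compares $\Delta(u)$ with $\Delta(w)$ in exactly the direction $u-w$, and yields
\[
  \|\Delta(u)\|\le 3\|\Delta(w)\|+18\tau .
\]
This holds for every data set, however many hyperplanes separate $u$ from $w$.

The required accuracy calls for a net of radius at most about $\gamma\eps$. A single union bound over such a net would add a term $k\log(1/(\gamma\eps))$ to the sample complexity. To avoid it, we reach the net from $\ts$ through nets of geometrically decreasing radii.

\section{Notations and Key Properties of GLMs}\label{sec:not}

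We write $\|\cdot\|$ for the Euclidean norm and $\bar w=w/\|w\|$ for $w\neq0$, and we set $\sign(0)=1$. The set of $k$-sparse unit vectors in $\R^d$ is $\Theta$. For $S\subseteq[d]$, the map $T_S$ sets the coordinates outside $S$ to zero. An $s$-net of a set $A$ is a subset of $A$ that has a point within distance $s$ of every point of $A$.

\begin{fact}\label{fact}
Let $a,b\in\R^m$ be nonzero and let $x\sim N(0,I_m)$.
\begin{enumerate}
\item[(a)] $\|\bar a-\bar b\|\le 2\|a-b\|/\|a\|$.
\item[(b)] $P(\sign\ip{x}{a}\ne\sign\ip{x}{b})\le\|\bar a-\bar b\|/2$.
\item[(c)] Every subset of a ball of radius $R$ in $\R^m$ has an $s$-net with at most $(1+2R/s)^m$ points.
\end{enumerate}
\end{fact}

All three are standard. For (a), write $\bar a-\bar b=\big((a-b)+(\|b\|-\|a\|)\bar b\big)/\|a\|$. For (b), if $\varphi$ is the angle between $a$ and $b$, the probability is $\varphi/\pi\le\sin(\varphi/2)$. For (c), take a maximal $s$-separated subset and compare volumes.

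\paragraph{Binary GLMs.}
Fix $\ts\in\Theta$ and $p:\R\to[0,1]$. The samples $(x_i,y_i)$, $i\in[n]$, are independent copies of a pair $(x,y)\in\R^d\times\{-1,1\}$ with
\[
  x\sim N(0,I_d),\qquad P(y=1\mid x)=p(\ip{x}{\ts}).
\]

\begin{definition}[Noise and slope; \citealp{MM25}]\label{def:ag}
Let $\alpha=P(y\ne\sign\ip{x}{\ts})$ and $\gamma=\E[y\ip{x}{\ts}]$. Both depend only on $p$, and $\gamma\le\sqrt{2/\pi}$. We write $\lambda=\sqrt{\pi/2}\,\gamma$ and, given $\eps\in(0,1)$, $\alpha_0=\max\{\alpha,\eps\}$.
\end{definition}

\begin{assumption}\label{ass}
The function $p$ is nondecreasing, and $\gamma>0$.
\end{assumption}

For $w\ne0$, define the BIHT step and its deviation by
\begin{equation}\label{eq:h}
  h(w)=\frac{\sqrt{2\pi}}{n}\sum_{i=1}^n\frac{y_i-\sign\ip{x_i}{w}}{2}\,x_i,
  \qquad
  \Delta(w)=h(w)-(\lambda\ts-\bar w).
\end{equation}
The component of $x$ orthogonal to $\ts$ is centered and independent of $y$, so $\E[yx]=\gamma\ts$. For the same reason, $\E[x\sign\ip{x}{w}]=\sqrt{2/\pi}\,\bar w$. Hence $\Delta(w)=h(w)-\E h(w)$ for each fixed $w\neq0$. Moreover,
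\begin{equation}\label{eq:step}
  u+h(u)=\lambda\ts+\Delta(u)\qquad\text{whenever }\|u\|=1.
\end{equation}

\section{Main Results}\label{sec:main}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Fix $1\le k\le d$, $\eps,\rho\in(0,1)$ and $\ts\in\Theta$. Suppose that Assumption~\ref{ass} holds and that
\begin{equation}\label{eq:n}
  n\ge C\,\frac{\alpha_0}{\gamma^2\eps^2}\,\Lambda,
  \qquad\text{where}\quad
  \Lambda=k\log\frac{ed}{k}+\log\log_2\frac8\eps+\log\frac1\rho .
\end{equation}
Then with probability at least $1-\rho$, for every $\est0\in\Theta$ and every way of breaking ties, the iterates of Algorithm~\ref{alg} are well defined and satisfy
\begin{equation}\label{eq:rate}
  \|\ts-\est t\|\le 2^{2^{-t}}\eps^{1-2^{-t}}\qquad\text{for all }t\ge0.
\end{equation}
In particular, $\limsup_{t\to\infty}\|\ts-\est t\|\le\eps$.
\end{theorem}

\begin{remark}\label{rem:compare}
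Theorem~\ref{thm:main} contains Theorem~4.1 of \citet{MM25}. That theorem gives \eqref{eq:rate}, and the asymptotic bound that follows from it, for a sample size of order
\[
  \max\left\{\frac{\alpha_0}{\gamma^2\eps^2}\Big(k\log\frac{d}{\eps k}+\log\frac1\rho\Big),\ \
  \frac k\eps\log^{3/2}\frac1\eps,\ \
  \frac1\eps\sqrt{\log\frac1\eps}\,\log\frac1\rho\right\}.
\]
Their $\alpha_0$ is within a factor of $15$ of ours, and $\Lambda\le4k\log\frac{ed}{\eps k}+\log\frac1\rho$. With the usual convention that logarithms in such bounds are at least $1$, the first term of the maximum therefore already suffices for \eqref{eq:n}. They also assume that $\nu(z+w)/\nu(z)$ is nonincreasing in $z\ge0$ for each $w>0$, where $\nu(z)=1-p(z)+p(-z)$. We do not need this.
\end{remark}

The dense case is $k=d$. For the two classical models, the theorem takes the following form.

\begin{corollary}\label{cor}
Let $p(z)=F(\beta z)$, where $\beta>0$ and $F$ is the logistic or the standard normal distribution function. There is an absolute constant $C'$ such that the conclusion of Theorem~\ref{thm:main} holds whenever
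\[
  n\ge C'\Lambda\cdot
  \begin{cases}
    1/(\beta^2\eps^2), & \text{if }\beta\le1,\\
    1/(\beta\eps^2), & \text{if }1\le\beta\le1/\eps,\\
    1/\eps, & \text{if }\beta\ge1/\eps.
  \end{cases}
\]
\end{corollary}

\subsection{Overview of the Proof of the Main Result}

\begin{enumerate}
\item Thresholding and normalization turn a deviation $\eta$ from $\lambda\ts$, measured on at most $3k$ coordinates, into an error of at most $4\eta/\lambda$ (Lemma~\ref{lem:thr}).
\item With high probability, every point within distance $r\ge\eps$ of $\ts$ has deviation at most $\frac\lambda4\sqrt{\eps r}$ (Theorem~\ref{thm:raic}).
\item One iteration thus takes the error bound $r$ to $\sqrt{\eps r}$. Starting from $r=2$, this is exactly \eqref{eq:rate}.
\end{enumerate}

\section{Restricted Approximate Invertibility of GLMs}\label{sec:raic}

All of the probability in the proof goes into the following statement.

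\begin{theorem}\label{thm:raic}
Under the hypotheses of Theorem~\ref{thm:main}, the following holds with probability at least $1-\rho$. For all $u\in\Theta$ and all $J\subseteq[d]$ with $|J|\le k$, writing $S=\supp(\ts)\cup\supp(u)\cup J$,
\begin{equation}\label{eq:raic}
  \|T_S(u+h(u))-\lambda\ts\|\le\frac\lambda4\sqrt{\eps\max\{\eps,\|u-\ts\|\}}.
\end{equation}
\end{theorem}

By Fact~\ref{fact}(a), the normalization of $T_S(u+h(u))$ is then within $\sqrt{\eps\|u-\ts\|}+\eps$ of $\ts$. This recovers the main technical result of \citet[Theorem~5.1]{MM25} as well.

\section{Conclusion}

The discontinuity of the BIHT step need not be analyzed: convexity of the loss reduces a uniform bound to a bound at finitely many fixed points. This reduction uses only that the step is monotone and that its mean is Lipschitz. It may therefore also shorten the analysis of other methods based on nonsmooth convex losses, such as those for dithered or multi-bit quantizers. Like the theorem of \citet{MM25}, our result concerns a fixed parameter and Gaussian covariates.

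\appendix

\section{Comparison to Prior Works}\label{app:prior}

\subsection{Comparison to \citet{MM25}}

We keep the framework of \citet{MM25}. The parameters $\alpha$ and $\gamma$ are theirs, as are the identity \eqref{eq:step} and the insight that normalization cancels the factor $\lambda$. The reduction to an invertibility condition goes back to \citet{FJPY22} and \citet{MM24a}.

The proof of that condition is different. They split the deviation into a term at net points, a local term and a noise term. Each is decomposed orthogonally, and the components receive separate tail bounds. The local term requires the local binary embedding theorem of \citet{OR15} and a union bound over sign patterns. The noise term requires the ratio condition in Remark~\ref{rem:compare}. Here Lemma~\ref{lem:mono} replaces the local analysis, and Lemma~\ref{lem:conc} replaces all of the tail bounds.

Their net has radius $O(\gamma\eps)$. As a result, the explicit sample size in their appendix contains a logarithm of $1/\gamma$ that their order-wise statement does not display. Chaining lets us prove the statement as displayed, with an absolute constant.

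\subsection{Other Related Work}

\citet{MM24b} treat adversarial sign flips, and \citet{CY24} extend the invertibility condition to other quantizers and signal sets. \citet{CMal26} prove instance optimality of normalized BIHT with the help of a new hyperplane tessellation theorem. \citet{MMu26} analyze BIHT without normalization, taking the invertibility condition as an input. \citet{ABC26} study projected gradient descent on the squared loss under discontinuous links, using covering arguments and, for the sign link, entropy bounds for VC classes. These works give guarantees that are uniform over the parameter, which Theorem~\ref{thm:main} does not. For recent results on logistic regression with Gaussian design, see \citet{CM26a,CM26b}.

The principle behind Lemma~\ref{lem:mono} is classical. Pointwise convergence of differentiable convex functions implies locally uniform convergence of their gradients \citep[Theorem~25.7]{Rock70}, and \citet{Niemiro92} used a quantitative form of this for convex $M$-estimators. Testing a monotone operator at a displaced point is the device of \citet{Minty62}. We are not aware of an earlier use of these ideas in the analysis of BIHT. Chaining and the Chernoff method are textbook tools \citep{Ver18}. Lemma~\ref{lem:thr} is the usual hard thresholding estimate \citep{BD09} followed by normalization; versions of it appear in \citet{MM25}, \citet{CMal26} and \citet{MMu26}.

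\section{Proof of the Main Results}\label{app:main}

\subsection{Intermediate Results}

\begin{lemma}\label{lem:thr}
Let $z\in\R^d$ and $S\supseteq\supp(\ts)\cup\supp(T_k(z))$, and put $\eta=\|T_S(z)-\lambda\ts\|$. If $\eta<\lambda/2$, then $T_k(z)\ne0$ and
\[
  \left\|\ts-\frac{T_k(z)}{\|T_k(z)\|}\right\|\le\frac{4\eta}{\lambda}.
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Work on the event of Theorem~\ref{thm:raic}. Let $\eps_t=2^{2^{-t}}\eps^{1-2^{-t}}$, so that $\eps_0=2$, $\eps\le\eps_t\le2$ and $\eps_{t+1}=\sqrt{\eps\eps_t}$. We show by induction that $\|\ts-\est t\|\le\eps_t$. For $t=0$ this holds because both vectors have unit norm.

Suppose it holds for $t$. Put $u=\est t$, $z=u+h(u)$ and $J=\supp(T_k(z))$. By \eqref{eq:raic}, $\|T_S(z)-\lambda\ts\|\le\lambda\eps_{t+1}/4<\lambda/2$. Lemma~\ref{lem:thr} now shows that $\est{t+1}$ is well defined and within $\eps_{t+1}$ of $\ts$.
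\end{proof}

\subsection{Proof of Corollary~\ref{cor}}

\begin{proof}
Let $Z\sim N(0,1)$ and $g=2F-1$. In both models $g$ is odd and increasing, $g$ is concave on $[0,\infty)$, and $F(-t)\le e^{-t}$ for $t\ge0$. In particular, $g(\beta t)\ge\min\{1,\beta\}g(t)$ for $t\ge0$. Therefore
\[
  \alpha=\E F(-\beta|Z|)\le\E e^{-\beta|Z|}\le\min\{1,1/\beta\},
  \qquad
  \gamma=\E\big[|Z|g(\beta|Z|)\big]\ge\min\{1,\beta\}\,\E\big[|Z|g(|Z|)\big].
\]
The last expectation is a positive constant. Substituting these bounds into \eqref{eq:n} gives the three cases.
\end{proof}

\subsection{Proof of the Intermediate Result, Lemma~\ref{lem:thr}}

\begin{proof}
The vector $b=T_k(z)$ is a closest $k$-sparse vector to $z$, so $\|b-z\|^2\le\|\lambda\ts-z\|^2$. The coordinates outside $S$ contribute equally to both sides, and hence $\|b-T_S(z)\|\le\eta$. Thus $\|b-\lambda\ts\|\le2\eta<\lambda$, which forces $b\ne0$. Apply Fact~\ref{fact}(a) with $a=\lambda\ts$.
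\end{proof}

\section{Proof of the Main Technical Results}\label{app:tech}

\subsection{Intermediate Results for the Proof of Theorem~\ref{thm:raic}}

Sparsity plays no role in the next three lemmas. They concern the model of Section~\ref{sec:not} in an arbitrary dimension $m$, with an arbitrary unit vector $\ts\in\R^m$, under Assumption~\ref{ass}. The first lemma is deterministic.

\begin{lemma}[Monotonicity]\label{lem:mono}
Let $\tau>0$, and let $u$ and $v$ be unit vectors with $\ip{\Delta(u)}{v}=\|\Delta(u)\|$. If $w\ne0$ is within distance $\tau$ of $u-2\tau v$, then
\[
  \|\Delta(u)\|\le3\|\Delta(w)\|+18\tau.
\]
\end{lemma}

\begin{lemma}[Concentration at fixed points]\label{lem:conc}
Let $L\ge m$, $\tau=L/n$, $q\ge\tau$ and $\kappa\ge1$. Each of the following bounds holds with probability at least $1-e^{-\kappa L}$:
\begin{enumerate}
\item[(i)] $\|\Delta(\ts)\|\le61\kappa\sqrt{q\tau}$, provided that $q\ge\alpha$;
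\item[(ii)] $\|\Delta(w)-\Delta(w')\|\le61\kappa\sqrt{q\tau}$, for fixed nonzero $w,w'$ with $q\ge\|\bar w-\bar w'\|/2$.
\end{enumerate}
\end{lemma}

Together, they give a uniform bound near $\ts$.

\begin{lemma}[Uniform bound]\label{lem:unif}
There is an absolute constant $C_0\ge1$ with the following property. Let $L\ge m$ and $r>0$, and suppose that $\tau=L/n\le\min\{r,1\}/4$. Then with probability at least $1-3e^{-L}$,
\[
  \|\Delta(u)\|\le C_0\sqrt{(\alpha+r)\tau}
  \qquad\text{for all unit vectors $u$ with }\|u-\ts\|\le r.
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:raic}}

\begin{proof}
Take $C=320C_0^2$, and set
\[
  L=3k\log\frac{ed}{k}+\log\frac{3\log_2(8/\eps)}{\rho},\qquad\tau=\frac Ln.
\]
Then $3k\le L\le5\Lambda$, so \eqref{eq:n} gives
\begin{equation}\label{eq:tau}
  \tau\le\frac{5\gamma^2\eps^2}{C\alpha_0}\le\frac\eps4.
\end{equation}

The set $S$ in the theorem has at most $3k$ elements, and it takes at most $\big(\sum_{\ell\le k}\binom d\ell\big)^2\le(ed/k)^{2k}$ values. For each of them, the pairs $(T_S(x_i),y_i)$ follow the same model in $\R^S$, because $S\supseteq\supp(\ts)$. At points supported on $S$, the deviation of that model is $T_S\Delta$. Apply Lemma~\ref{lem:unif} to each $S$ and to each radius $r=2^i\eps$ with $0\le i\le\lceil\log_2(2/\eps)\rceil$. There are at most $\log_2(8/\eps)$ radii, so the total failure probability is at most $(ed/k)^{2k}\log_2(8/\eps)\cdot3e^{-L}\le\rho$.

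Suppose there is no failure. Given $u$ and $J$, let $r$ be the smallest of these radii with $r\ge\|u-\ts\|$. Then $\eps\le r\le2\max\{\eps,\|u-\ts\|\}$ and $\alpha+r\le2\alpha_0r/\eps$. By \eqref{eq:step} and \eqref{eq:tau},
\[
  \|T_S(u+h(u))-\lambda\ts\|=\|T_S\Delta(u)\|
  \le C_0\sqrt{(\alpha+r)\tau}
  \le C_0\gamma\sqrt{\frac{10\eps r}{C}}
  \le\frac\gamma4\sqrt{\eps\max\{\eps,\|u-\ts\|\}}.
\]
Since $\gamma\le\lambda$, this proves \eqref{eq:raic}.
\end{proof}

\subsection{Proof of the Intermediate Results}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
Because the sign function is nondecreasing,
\[
  \ip{h(u)-h(w)}{u-w}
  =-\frac{\sqrt{2\pi}}{2n}\sum_{i=1}^n\big(\sign\ip{x_i}{u}-\sign\ip{x_i}{w}\big)\big(\ip{x_i}{u}-\ip{x_i}{w}\big)\le0.
\]
By \eqref{eq:h}, $\Delta(u)-\Delta(w)=h(u)-h(w)+u-\bar w$, and Fact~\ref{fact}(a) gives $\|u-\bar w\|\le2\|u-w\|$. Hence
\[
  \ip{\Delta(u)}{u-w}\le\|\Delta(w)\|\,\|u-w\|+2\|u-w\|^2.
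\]
The vector $u-w$ is within $\tau$ of $2\tau v$. So the left side is at least $\tau\|\Delta(u)\|$, while $\|u-w\|\le3\tau$. Divide by $\tau$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unif}]
Let
\[
  A=\{w\in\R^m:\ \|w\|\ge1/2,\ \|w-\ts\|\le2r\},\qquad r_j=2^{1-j}r,
\]
and let $M\ge1$ be the first index with $r_M\le\tau$. The set $N_0=\{\ts\}$ is an $r_0$-net of $A$. For $1\le j\le M$, Fact~\ref{fact}(c) provides an $r_j$-net $N_j$ of $A$ with $|N_j|\le(1+2^{j+1})^m\le e^{2jL}$. Assign to each $w\in N_j$ a parent $w'\in N_{j-1}$ with $\|w-w'\|\le r_{j-1}$. None of these choices depends on the data.

For such a pair, Fact~\ref{fact}(a) and $\|w\|\ge1/2$ give $\|\bar w-\bar w'\|/2\le2r_{j-1}$, and $2r_{j-1}>\tau$ by the choice of $M$. Apply Lemma~\ref{lem:conc}(ii) to each pair with $q=2r_{j-1}=2^{3-j}r$ and $\kappa=3j$. Apply Lemma~\ref{lem:conc}(i) with $q=\alpha+r$ and $\kappa=1$. The total failure probability is at most $e^{-L}+\sum_{j\ge1}e^{2jL}e^{-3jL}\le3e^{-L}$. If there is no failure, then following the parents from any $w\in N_M$ back to $\ts$ gives
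\[
  \|\Delta(w)\|\le61\sqrt{(\alpha+r)\tau}+\sum_{j\ge1}183\,j\sqrt{2^{3-j}r\tau}\le C_1\sqrt{(\alpha+r)\tau},
\]
where $C_1$ is an absolute constant.

Now let $u$ be any unit vector with $\|u-\ts\|\le r$, and choose a unit vector $v$ with $\ip{\Delta(u)}{v}=\|\Delta(u)\|$. Since $2\tau\le\min\{r,1\}/2$, the point $u-2\tau v$ lies in $A$. It is therefore within $\tau$ of some $w\in N_M$. By Lemma~\ref{lem:mono} and $\tau\le r$,
\[
  \|\Delta(u)\|\le3\|\Delta(w)\|+18\tau\le(3C_1+18)\sqrt{(\alpha+r)\tau}.\qedhere
\]
\end{proof}

\section{Proof of the Concentration Inequality, Lemma~\ref{lem:conc}}\label{app:conc}

\begin{proof}
In both parts, the vector to be bounded is $\sqrt{2\pi}\,Y$, where
\[
  Y=\frac1n\sum_{i=1}^n\big(\xi_ix_i-\E[\xi x]\big)
\]
and the $(x_i,\xi_i)$ are independent copies of a pair $(x,\xi)$ with $\xi\in\{-1,0,1\}$. Let $\psi(x)=P(\xi\ne0\mid x)$.
\begin{itemize}
\item In (i), $\xi=\frac12(y-\sign\ip{x}{\ts})$. Here $\psi(x)$ equals $1-p(\ip{x}{\ts})$ if $\ip{x}{\ts}\ge0$, and $p(\ip{x}{\ts})$ otherwise.
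\item In (ii), $\xi=\frac12(\sign\ip{x}{w'}-\sign\ip{x}{w})$. Here $\psi$ is the indicator that the two signs differ.
\end{itemize}
In both cases $\psi$ has three properties. It depends only on the projection of $x$ onto a subspace $U$ of dimension at most two. It satisfies $\E\psi(x)\le q$, by the definition of $\alpha$ in (i) and by Fact~\ref{fact}(b) in (ii). Finally, $\psi(\sqrt2x)\le\psi(x)$, because $p$ is nondecreasing in (i) and $\psi$ is scale invariant in (ii).

Fix a unit vector $v$. Let $z$ be the projection of $x$ onto $U+\R v$, a subspace of dimension $\ell\le3$. On this subspace, the standard Gaussian density multiplied by $e^{\|z\|^2/4}$ is $2^{\ell/2}$ times the Gaussian density with covariance $2I$. Hence
\begin{equation}\label{eq:scale}
  \E\big[|\xi|e^{\ip{x}{v}^2/4}\big]\le\E\big[\psi(z)e^{\|z\|^2/4}\big]=2^{\ell/2}\,\E\psi(\sqrt2z)\le3q.
\end{equation}

Put $W=\xi\ip{x}{v}$ and $s=\sqrt{\tau/q}\le1$. The exponential series and the inequality $|t|\le1+t^2/4$ give
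\[
  e^{sW}-1-sW\le s^2|\xi|e^{|\ip{x}{v}|}\le e\,s^2|\xi|e^{\ip{x}{v}^2/4}.
\]
Using $a\le e^{a-1}$ with $a=\E e^{sW}$, and then \eqref{eq:scale}, we obtain
\[
  \E e^{s(W-\E W)}\le\exp\big(\E[e^{sW}-1-sW]\big)\le e^{9qs^2}=e^{9\tau}.
\]
By independence and Markov's inequality,
\[
  P\big(\ip{Y}{v}>12\kappa\sqrt{q\tau}\big)\le\exp\big(9n\tau-12\kappa ns\sqrt{q\tau}\big)=e^{9L-12\kappa L}\le e^{-3\kappa L}.
\]

Finally, let $v$ range over a $\frac12$-net of the unit sphere with at most $5^m\le e^{2L}$ points. Since $\|Y\|\le2\max_v\ip{Y}{v}$, a union bound gives $\|Y\|\le24\kappa\sqrt{q\tau}$ with probability at least $1-e^{2L-3\kappa L}\ge1-e^{-\kappa L}$. As $24\sqrt{2\pi}<61$, the lemma follows.
\end{proof}

\end{document}
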